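\documentclass[english]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemm}{Lemma}
\newtheorem{theo}{Theorem}

\newcommand{\J}{\mathbf{J}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Bir}{\mathrm{Bir}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\p}{\mathbb{P}}

\title{Relations in the Cremona group, without base-points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

We work over an algebraically closed field $k$ of arbitrary characteristic. The birational self-maps of the projective plane over $k$ form the \emph{Cremona group} $\Bir(\p^2)$, which contains $\A=\Aut(\p^2)\cong\PGL(3,k)$ and the two commuting involutions
\[\sigma\colon (X:Y:Z)\dasharrow (YZ:XZ:XY),\qquad \tau\colon (X:Y:Z)\mapsto (Y:X:Z).\]

By the Noether--Castelnuovo Theorem \cite[Chapter V, \S 5, Theorem 2]{Sha}, $\A$ and $\sigma$ generate $\Bir(\p^2)$. This is the only result that we quote, and it plays no part in our study of the relations.

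\bigskip

Defining relations were first found by Gizatullin \cite{Giz}, with all quadratic maps as generators. Iskovskikh \cite{Isk} obtained a much smaller presentation on $\p^1\times\p^1$, and Wright \cite{Wri} described the group as an amalgam of three subgroups. Blanc \cite{Bla} carried Iskovskikh's method over to $\p^2$ and proved Theorem~\ref{TheTheo} below, on which the later presentations of \cite{Zim} and \cite{UZ} rest.

The proof in \cite{Bla} follows a linear system along a word and lowers its degree where it is largest. This requires ordering the multiplicities at the base-points of two de Jonqui\`eres maps, infinitely near points included, reducing a bad case to a good one, and treating separately the types of quadratic maps that occur. Another approach to relations goes through the Sarkisov program \cite{LZ,Lam}; it also works over non-closed perfect fields, but needs more theory.

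\bigskip

This note proves Blanc's theorem with no blow-ups, base-points or linear systems, and with no division into cases. We measure a map by the degree of one of its components in one variable, and we lower this degree by factoring a $2\times 2$ matrix of polynomials. The right factor is found by applying the pigeonhole principle to the determinant (Lemma~\ref{Lem:Factor}). This argument and the choice of degree are our contribution. The plan of removing a peak by splitting a de Jonqui\`eres map is that of \cite{Isk,Bla}, and splitting a matrix polynomial along factors of its determinant is a classical device. Lemma~\ref{Lem:Swap} takes the place of \cite[Lemma 1]{Bla}; the group $\HH$ in it is the identity component of the group $\Aut(\p^1\times\p^1)$ used in \cite{Isk,Wri,Zim}. The graph in the last proof is a variant of Wright's complex.

\bigskip

Put $x=X/Z$ and $y=Y/Z$, and write each $f\in\Bir(\p^2)$ as a pair $(x_f,y_f)$ of rational functions. Thus $\sigma=(1/x,1/y)$ and $\tau=(y,x)$. The lines through $p_1=(1:0:0)$ are the fibres of $y$, and the maps preserving this pencil form the \emph{de Jonqui\`eres group}
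\[\J=\left\{\left(\frac{a(y)x+b(y)}{c(y)x+d(y)},\ \mu(y)\right)\ \middle|\ \begin{pmatrix}a&b\\ c&d\end{pmatrix}\in\PGL(2,k(y)),\ \mu\in\PGL(2,k)\right\}.\]
It contains $\sigma$, and $\A\cap\J$ is the stabiliser of $p_1$ in $\A$.

\begin{theo}[Blanc]\label{TheTheo}
Let $G$ be the quotient of the amalgamated product $\A\star_{\A\cap\J}\J$ by the single relation
\[\sigma\tau=\tau\sigma.\]
The natural homomorphism $\pi\colon G\to\Bir(\p^2)$ is an isomorphism.
\end{theo}

Surjectivity follows from the Noether--Castelnuovo Theorem, so only injectivity is at issue. The groups $\A$ and $\J$ embed in $\Bir(\p^2)$, hence also in $G$. We need two lemmas, about the following subgroup and subset of $\J$:
\[\HH=\big\{(\lambda(x),\mu(y))\ \big|\ \lambda,\mu\in\PGL(2,k)\big\},\qquad \E=\HH\,(\A\cap\J)\,\HH.\]

\begin{lemm}\label{Lem:Swap}
In the group $G$, both $\A$ and $\tau\E\tau$ are contained in $\J\cup\J\tau\J$.
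\end{lemm}

\begin{proof}[Proof of Lemma~\ref{Lem:Swap}]
If $\alpha\in\A$ moves $p_1$, some $\alpha'\in\A\cap\J$ sends $\alpha(p_1)$ to $\tau(p_1)$. Then $\tau\alpha'\alpha\in\A\cap\J$, so $\alpha\in\J\tau\J$. This proves the assertion on $\A$.

The subgroup $\HH\cap\tau\HH\tau$ of $G$ contains $\sigma$, by the relation. It also contains the maps $(\lambda(x),\mu(y))$ with $\lambda,\mu$ affine, since these form a subgroup of $\A\cap\J$ which $\tau$ normalises in $\A$. It therefore contains the upper triangular subgroup of each factor $\PGL(2,k)$ of $\HH$ and, by conjugation with $\sigma$, the lower triangular one. These generate $\HH$, so $\tau\HH\tau=\HH$. Hence $\tau\E\tau\subset\HH\A\HH\subset\J\cup\J\tau\J$.
\end{proof}

By a \emph{form} we mean a homogeneous element of $k(y)[x_0,x_1]$, where $x=x_1/x_0$. A nonzero $u\in k(x,y)$ is a quotient of two coprime forms of the same degree. We denote this degree by $\deg u$; it is the degree of $u$ \emph{in the variable $x$ alone}. Note that $\deg\mu(u)=\deg u$ for $u\notin k$ and $\mu\in\PGL(2,k)$.

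\begin{lemm}\label{Lem:Factor}
Let $f\in\Bir(\p^2)$ and $j\in\J$, put $D=\deg y_f$, and suppose that
\[\deg x_f\le D\qquad\text{and}\qquad \deg x_{jf}<D.\]
Then $j=e_m\cdots e_1$, where $m\ge1$, $e_i\in\E$ and $\deg x_{e_i\cdots e_1f}<D$ for $i=1,\dots,m$.
\end{lemm}

\begin{proof}[Proof of Lemma~\ref{Lem:Factor}]
Write $x_j=(ax+b)/(cx+d)$, with $a,b,c,d\in k[Y,Z]$ homogeneous of the same degree $n=n(j)$ and without common factor. We use induction on $n$. If $n=0$, then $j\in\HH$ and we take $e_1=j$. If $n\ge1$, it is enough to find $e\in\A\cap\J$ such that
\begin{equation}\label{Eq:Goal}
\deg x_{ef}<D\qquad\text{and}\qquad n(je^{-1})<n,
\end{equation}
and to apply the induction hypothesis to $(je^{-1},ef)$. We are free to replace $(j,f)$ first by $(h'jh^{-1},hf)$ with $h,h'\in\HH$: this preserves $n$ and the hypotheses, and $h,h'$ can be absorbed in $e_1$ and $e_m$.

\smallskip

$(a)$ \emph{The pigeonhole argument.} Write $y_f=P/Q$ and $x_f=R/S$ as quotients of coprime forms, of respective degrees $D\ge1$ and $r\le D$. Substituting $(P,Q)$ for $(Y,Z)$, we regard $a,b,c,d$ as elements of the polynomial ring $k[P,Q]$. Then $x_{jf}=U/V$, where
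\[\begin{pmatrix}U\\ V\end{pmatrix}=M\begin{pmatrix}R\\ S\end{pmatrix},\qquad M=\begin{pmatrix}a&b\\ c&d\end{pmatrix}.\]
The form $\Gamma=\gcd(U,V)$ has degree
\[nD+r-\deg x_{jf}>(n-1)D+r\ge nr.\]
It divides $dU-bV=R\det M$ and $aV-cU=S\det M$, so it divides $\det M$. Since $k$ is algebraically closed, $\det M$ is a product of $n$ homogeneous quadratic polynomials in $P,Q$ with coefficients in $k$. One of them, say $\delta$, must share with $\Gamma$ a factor $\gamma$ which is a form of degree $>r$.

\smallskip

$(b)$ \emph{The choice of $e$.} By means of $h$ and $h'$, we can change each of the pairs $(P,Q)$, $(U,V)$, $(R,S)$ by a matrix of $\GL(2,k)$, keeping the forms $\gamma$ and $\delta$. Change $(P,Q)$ so that $\delta=Q\ell$, with $\ell$ linear in $P,Q$ (possibly proportional to $Q$). The matrix $M$ vanishes at no root of $\delta$ in $\p^1(k)$; change $(U,V)$ so that the same holds for its first row. Finally, change $(R,S)$ using a basis of $k^2$ whose first vector is killed by this row at the root of $Q$, and whose second vector is killed at no root of $\delta$. We now have
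\[Q\mid a\qquad\text{and}\qquad\gcd(b,\delta)=1\qquad\text{in }k[P,Q].\]
Non-proportional linear combinations of $P$ and $Q$ are coprime forms, so $b$ and $\delta$ are also coprime as forms. Thus
\begin{equation}\label{Eq:Cong}
\gcd(b,\gamma)=1\qquad\text{and}\qquad bS\equiv-aR\pmod\gamma.
\end{equation}
As $S$ is nonzero of degree $r$, it is not divisible by $\gamma$, and \eqref{Eq:Cong} shows that $\delta\nmid a$. In other words, $a/Q$ does not vanish at the root of $\ell$. We can therefore choose $\beta$, linear in $P,Q$, such that $b-\beta a/Q$ vanishes there. Then
\begin{equation}\label{Eq:Div}
\delta\mid\ell a\qquad\text{and}\qquad\delta\mid Qb-\beta a\qquad\text{in }k[P,Q].
\end{equation}
Take any linear $\ell'$ independent of $\ell$, and define $e\in\A\cap\J$ by
\[e\colon (X:Y:Z)\mapsto\big(X+\beta(Y,Z):\ell'(Y,Z):\ell(Y,Z)\big).\]

\smallskip

$(c)$ \emph{Verification of \eqref{Eq:Goal}.} We have $x_{ef}=(QR+\beta S)/(\ell S)$. By \eqref{Eq:Cong} and \eqref{Eq:Div},
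\[b(QR+\beta S)\equiv(Qb-\beta a)R\equiv0,\qquad b\ell S\equiv-\ell aR\equiv0\pmod\gamma.\]
So $\gamma$ divides both $QR+\beta S$ and $\ell S$. These forms have degree $D+r$, and $\gamma$ has degree $>r$, whence $\deg x_{ef}<D$.

The matrix which takes $x_{ef}$ to $x_{jf}$ is
\[M\begin{pmatrix}Q&\beta\\ 0&\ell\end{pmatrix}^{-1}=\frac1\delta\begin{pmatrix}\ell a&Qb-\beta a\\ \ell c&Qd-\beta c\end{pmatrix}.\]
In the last matrix, $\delta$ divides the first row by \eqref{Eq:Div}. It then divides the second row too, because $b\cdot(c,d)\equiv d\cdot(a,b)\pmod\delta$ and $\gcd(b,\delta)=1$. After division by $\delta$, the entries are homogeneous of degree $n-1$ in $P,Q$, or equivalently in $\ell',\ell$. Since $y_{ef}=\ell'/\ell$, this gives $n(je^{-1})\le n-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TheTheo}]
For $f\in G$ we write $\pi(f)=(x_f,y_f)$. Consider the graph whose vertices are the cosets $\J f$ in $G$, with an edge between $\J f$ and $\J\tau f$ for every $f\in G$. It is connected, since $\J$ and $\tau$ generate $G$ by Lemma~\ref{Lem:Swap}. The integer $\deg y_f$ depends only on the vertex $\J f$, and we call it the \emph{height} of this vertex. The height of $\J\tau f$ is then $\deg x_f$.

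Let $g\in\ker\pi$, so that $\J$ and $\J g$ both have height $0$. Join them by a path whose maximal height $D$ is as small as possible and, subject to this, is attained as few times as possible.

Suppose that $D>0$. The last vertex of height $D$ is not an end of the path, so we can write its predecessor, the vertex itself and its successor as
\[\J\tau f,\qquad \J f,\qquad \J\tau jf\qquad(f\in G,\ j\in\J).\]
Their heights are $\deg x_f\le D$, $\deg y_f=D$ and $\deg x_{jf}<D$. Let $j=e_m\cdots e_1$ be the factorisation given by Lemma~\ref{Lem:Factor}; it holds in $\J$, hence in $G$. In the sequence
\[\J\tau f,\quad\J\tau e_1f,\quad\J\tau e_2e_1f,\quad\dots,\quad\J\tau e_m\cdots e_1f=\J\tau jf,\]
every vertex after the first has height $<D$. Consecutive vertices are equal or adjacent, because $\tau e_i\tau\in\J\cup\J\tau\J$ by Lemma~\ref{Lem:Swap}. This detour removes one occurrence of the height $D$, contrary to the choice of the path.

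Hence $D=0$. But no edge joins two vertices of height $0$, since $x_f$ and $y_f$ generate $k(x,y)$ and so cannot both lie in $k(y)$. The path is therefore a single vertex, which means that $g\in\J$. As $\pi$ is injective on $\J$, we conclude that $g=1$.
\end{proof}

\end{document}
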